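\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\Lap}{\Delta}
\newcommand{\pr}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\Krad}{K_{\mathrm{rad}}}
\newcommand{\Ktan}{K_{\mathrm{tan}}}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}

\begin{document}

\title[Equators with small first eigenvalue]{Equators with small first eigenvalue in spheres of positive Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Zhu's theorem that the hemisphere $S^{n+1}_+$, $n\geq 2$, carries a metric with $\Ric\geq n$ whose boundary is minimal and has first Laplace eigenvalue less than $n$, including his sign condition on the second fundamental form. A single construction covers all dimensions, and it needs neither eigenvalue perturbation theory nor machine computation. It also gives metrics with $\Ric>n$ on the closed sphere for which the equator is totally geodesic and has first eigenvalue less than $n$.
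\end{abstract}

\maketitle

\section{Introduction}

On a closed minimal hypersurface $\Sigma^n$ of the unit sphere $S^{n+1}$, the ambient coordinates are Laplace eigenfunctions with eigenvalue $n$. The first nonzero eigenvalue $\lambda_1(\Sigma)$ is therefore at most $n$, and Yau \cite[Problem 100]{yau} asked whether embeddedness forces equality:

\begin{conjecture}[Yau]
\label{conj:yau}
Every closed embedded minimal hypersurface $\Sigma^n$ of the round unit sphere $S^{n+1}$ has $\lambda_1(\Sigma)=n$.
\end{conjecture}

Choi and Wang \cite{cw} obtained half of the expected value from the Ricci curvature alone:

\begin{theorem}[Choi--Wang]
\label{thm:cw}
If $(M^{n+1},g)$ is closed and orientable with $\Ric_g\geq kg$, $k>0$, then each closed orientable embedded minimal hypersurface $\Sigma\subset M$ has $\lambda_1(\Sigma)\geq k/2$.
\end{theorem}

Their proof takes place on one side of $\Sigma$, chosen so that $\int_\Sigma A(\wh\nabla\phi_1,\wh\nabla\phi_1)\geq0$. Here $A$ is the second fundamental form, $\phi_1$ is a first eigenfunction and $\wh\nabla$ is the gradient on $\Sigma$. Zhu \cite[Theorem 1.5]{zhu} showed that this one-sided information cannot give the bound $\lambda_1(\Sigma)\geq k$ that Conjecture \ref{conj:yau} would require. The purpose of this paper is to give a simpler proof of his result:

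\begin{theorem}[Zhu]
\label{thm:main}
For each $n\geq2$, the hemisphere $S^{n+1}_+$ admits a smooth metric $g$ with the following properties:
\begin{itemize}
\item $\Ric_g\geq ng$.
\item $\Sigma=\pr S^{n+1}_+$ has zero mean curvature.
\item In the induced metric, $\lambda_1(\Sigma)<n$.
\item $\lambda_1(\Sigma)$ is simple, and its eigenfunction $\phi_1$ has $\int_\Sigma A(\wh\nabla\phi_1,\wh\nabla\phi_1)>0$.
\end{itemize}
\end{theorem}

Whether $\lambda_1(\Sigma)\geq k$ holds in closed ambient manifolds was left open in \cite[Conjecture 1.4]{zhu}. Our proof passes through a closed example, so it answers this question as well:

\begin{theorem}
\label{thm:closed}
For each $n\geq2$, there is a smooth metric $g$ on $S^{n+1}$ with $\Ric_g>ng$ for which the equator $\Sigma$ is totally geodesic and $\lambda_1(\Sigma)<n$.
\end{theorem}

Zhu's proof is a conformal deformation of the round metric. There the bound $\Ric\geq n$ is an equality in every direction, so the conformal factor has to satisfy a matrix inequality at every point. The factor is constructed separately for $n\geq3$ and for $n=2$, and in the latter case the inequality is verified by computer. Rellich--Kato theory is then used to follow the multiple eigenvalue $n$, and a Jacobi equation is solved to restore minimality. The closest later work that we know is that of Li and Zhao \cite{lz}, who obtain examples with strictly convex boundary, answering a question of X.~Wang \cite{wang}. They take Zhu's conformal factor as their input.

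We now describe the idea of the proof and the layout of the paper. As in \cite{zhu} and \cite{lz}, we lower $\lambda_1$ by an amount of order $t$, lose only $O(t^2)$ in the Ricci bound, and rescale. The difference is that we start from the spindle $ds^2+\frac14\sin^2s\,\ol g_{S^n}$, not from the round metric. The spindle has $\Ric\geq n$, and $\cos s$ is still an eigenfunction on its equator with eigenvalue $n$, but now the Ricci bound is an equality only in the direction $\pr_s$. If we deform the cross-sections $S^n$ while keeping their volume form, then $\Ric(\pr_s,\pr_s)$ changes only to second order. The volume form of the equator, on the other hand, can change to first order. We use this to narrow the waist of the equator, which lowers the Rayleigh quotient of $\cos s$.

Varying the cross-sections of a cone with fixed volume form is a known way to control Ricci curvature; see Colding and Naber \cite{cn}, and the related earlier example of Perelman \cite{perelman}. Aryan \cite{aryan} has recently used volume-preserving perturbations of the link of a cone to produce small Rayleigh quotients in a different comparison problem.

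Section \ref{sec:prelim} lists the textbook formulae that we use. Section \ref{sec:spindle} contains the construction and proves Theorem \ref{thm:closed}. In Section \ref{sec:main} we deduce Theorem \ref{thm:main} by giving the equator a small traceless second fundamental form, and then observe that the examples can be taken close to the round metric.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Riemannian geometry}

As in \cite{zhu}, hats mark quantities intrinsic to $\Sigma$, and $\ol g$ denotes a round metric of radius one. A dot stands for $d/ds$. The following three facts about metrics in dimension $n+1$ are standard (see for instance \cite{petersen}).

First, if $g=N^2dy^2+\gamma_y$, where $N$ is a positive function and $\gamma_y$ is a family of metrics on the level sets of $y$, then the boundary of $\{y\geq0\}$ has second fundamental form
\begin{equation}
\label{eq:A}
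A=-\frac1{2N}\,\pr_y\gamma_y\big|_{y=0}.
\end{equation}
The convention is $A(X,Y)=g(\nabla_X\nu,Y)$, with $\nu=-N^{-1}\pr_y$ the outward unit normal.

Second, if $g=ds^2+\gamma_s$ and $S=\frac12\gamma_s^{-1}\pr_s\gamma_s$ is the shape operator of the level sets of $s$, then the traced Riccati equation reads
\begin{equation}
\label{eq:riccati}
\Ric_g(\pr_s,\pr_s)=-\pr_s\tr S-\tr(S^2).
\end{equation}

Third, the Ricci tensor of $dr^2+f(r)^2\ol g_{S^n}$ has eigenvalue $n\Krad$ on $\pr_r$ and eigenvalue $\Krad+(n-1)\Ktan$ on $\pr_r^\perp$, where $\Krad=-f_{rr}/f$ and $\Ktan=(1-f_r^2)/f^2$. For the metric $\alpha(s)^2ds^2+b^2\sin^2s\,\ol g_{S^n}$ with $b$ constant, the substitution $dr=\alpha\,ds$ gives
\begin{equation}
\label{eq:warp}
\Krad=\frac1{\alpha^2}+\frac{\dot\alpha\cot s}{\alpha^3},\qquad
\Ktan=\frac{b^{-2}-\alpha^{-2}\cos^2s}{\sin^2s}.
\end{equation}

\subsection{Coordinates on the sphere}

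Fix $n\geq2$. We write the points of $S^{n+1}\subset\mathbb R\times\mathbb R^n\times\mathbb R$ as
\[
(\cos s,\ \sin s\cos y\;\theta,\ \sin s\sin y),\qquad 0\leq s\leq\pi,\quad |y|\leq\pi/2,\quad\theta\in S^{n-1},
\]
so that
\[
\ol g_{S^{n+1}}=ds^2+\sin^2s\,\ol g_{S^n},\qquad \ol g_{S^n}=dy^2+\cos^2y\,\ol g_{S^{n-1}}.
\]
The hemisphere $S^{n+1}_+$ is $\{y\geq0\}$. Its boundary is the equator $\Sigma=\{y=0\}$, which contains the two poles $s=0,\pi$.

\section{Deformations of the spindle}
\label{sec:spindle}

\subsection{An explicit metric}

Fix a smooth function $w(s,y)\geq0$ with $w(\pi/2,0)>0$, invariant under $s\mapsto\pi-s$ and under $y\mapsto-y$, and compactly supported in the open rectangle
\[
\sin^2s>n\cos^2s,\qquad |y|<\pi/2.
\]
We regard $w$ as a smooth function on $S^{n+1}$. Its support $\Omega$ lies in $\{\pi/4<s<3\pi/4\}$.

To round off the tips of the spindle, choose for each $0<t<\pi/4$ a smooth function $\alpha:[0,\pi]\to[\frac12,1]$ such that:
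\begin{itemize}
\item $\alpha(\pi-s)=\alpha(s)$, and $\alpha$ is nondecreasing on $[0,\pi/2]$.
\item $\alpha=\frac12$ near $s=0$, and $\alpha=1$ on $[t,\pi-t]$.
\end{itemize}
Our metric is
\begin{equation}
\label{eq:metric}
g_t=\alpha^2ds^2+\tfrac14\sin^2s\left(e^{2(n-1)tw}\,dy^2+e^{-2tw}\cos^2y\;\ol g_{S^{n-1}}\right).
\end{equation}
Outside $\Omega$ it equals $\alpha^2ds^2+\frac14\sin^2s\,\ol g_{S^n}$, which is $\frac14\ol g_{S^{n+1}}$ near the poles. Hence $g_t$ is a smooth metric on $S^{n+1}$. The equator is the fixed set of the isometry $y\mapsto-y$, so it is totally geodesic. Its induced metric is
\begin{equation}
\label{eq:induced}
\wh g=\alpha^2ds^2+\rho^2\,\ol g_{S^{n-1}},\qquad\rho(s)=\tfrac12e^{-tw(s,0)}\sin s.
\end{equation}

\begin{proposition}
\label{prop:explicit}
For all sufficiently small $t>0$ there is $k\in(0,n)$ such that:
\begin{itemize}
\item $\Ric_{g_t}>kg_t$ and $\lambda_1(\Sigma,\wh g)<k$.
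\item $\lambda_1(\Sigma,\wh g)$ is simple. Its eigenfunction $\phi_1$ depends only on $s$, and is not constant on any interval.
\end{itemize}
\end{proposition}

The rest of this section proves the proposition. The letters $c$ and $C$ denote positive constants depending only on $n$ and $w$, and $C$ may change from line to line.

\subsection{Ricci curvature}

\begin{lemma}
\label{lem:ricci}
For small $t>0$ we have $\Ric_{g_t}\geq(n-Ct^2)g_t$.
\end{lemma}

\begin{proof}
Put $E=\Ric_{g_t}-ng_t$. Since $\frac12\leq\alpha\leq1$ and $\dot\alpha\cot s\geq0$, formula (\ref{eq:warp}) with $b=\frac12$ gives $\Krad\geq1$ and $\Ktan\geq4$. Thus $E\geq0$ outside $\Omega$.

Near $\Omega$ we have $\alpha=1$, so there (\ref{eq:metric}) depends smoothly on $t$, up to and including $t=0$. Let $X$ be tangent to a level set of $s$. At $t=0$ we have $\Krad=1$ and $\Ktan\geq4$, so $E(\pr_s,X)=0$ and $E(X,X)\geq3(n-1)|X|^2$. By compactness, for small $t$ we have on $\Omega$
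\begin{equation}
\label{eq:E1}
|E(\pr_s,X)|\leq Ct|X|,\qquad E(X,X)\geq|X|^2.
\end{equation}
The shape operator $S$ of the level sets has the eigenvalue $\cot s+(n-1)t\,\pr_sw$ once and the eigenvalue $\cot s-t\,\pr_sw$ repeated $n-1$ times. Hence $\tr S=n\cot s$ and $\tr(S^2)=n\cot^2s+n(n-1)t^2(\pr_sw)^2$, and (\ref{eq:riccati}) gives
\begin{equation}
\label{eq:E2}
E(\pr_s,\pr_s)=-n(n-1)t^2(\pr_sw)^2\geq-Ct^2.
\end{equation}
For an arbitrary vector $V=a\pr_s+X$, we complete the square to find
\[
E(V,V)\geq-Ct^2a^2-2Ct|a||X|+|X|^2\geq-(C+C^2)t^2a^2.
\]
Since $a^2\leq|V|^2$, the lemma follows.
\end{proof}

\subsection{Laplacian on the equator}

\begin{lemma}
\label{lem:eig}
For small $t>0$ we have $\lambda_1(\Sigma,\wh g)\leq n-ct$.
\end{lemma}

\begin{proof}
The smooth function $\cos s$ is odd under the isometry $s\mapsto\pi-s$, so it has mean zero on $\Sigma$. Its Rayleigh quotient gives, with $w=w(s,0)$,
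\begin{equation}
\label{eq:rayleigh}
\lambda_1-n\leq
\frac{\int_0^\pi(\alpha^{-1}\sin^2s-n\alpha\cos^2s)\,e^{-(n-1)tw}\sin^{n-1}s\,ds}
{\int_0^\pi\alpha\cos^2s\;e^{-(n-1)tw}\sin^{n-1}s\,ds}.
\end{equation}
Replacing $\alpha$ by $1$ changes the numerator by at most $C\int_0^t\sin^{n-1}s\,ds\leq Ct^2$, because $n\geq2$. The function
\[
q(s)=(\sin^2s-n\cos^2s)\sin^{n-1}s=-\frac{d}{ds}(\sin^ns\cos s)
\]
has integral zero over $[0,\pi]$, so the numerator equals
\[
\int_0^\pi q\,e^{-(n-1)tw}\,ds+O(t^2)=-(n-1)\,t\int_0^\pi qw\,ds+O(t^2).
\]
The last integral is positive, since $q>0$ on the support of $w$. The denominator in (\ref{eq:rayleigh}) lies in $(0,\pi)$, and the estimate follows.
\end{proof}

\begin{lemma}
\label{lem:simple}
Any eigenvalue $\lambda\in(0,n)$ of $(\Sigma,\wh g)$ is simple. Its eigenfunction depends only on $s$, and is not constant on any interval.
\end{lemma}

\begin{proof}
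Let $\wh\Lap\phi=-\lambda\phi$, and let $\psi$ be $\phi$ minus its average over $\theta\in S^{n-1}$. Rotations of $\theta$ are isometries, so $\wh\Lap\psi=-\lambda\psi$. Now $\psi$ has mean zero on each level set of $s$ in $\Sigma$. These are round $(n-1)$-spheres of radius $\rho\leq\frac12$, with first eigenvalue at least $4(n-1)$. Therefore
\begin{equation}
\label{eq:poincare}
\lambda\int_\Sigma\psi^2=\int_\Sigma|\wh\nabla\psi|^2\geq4(n-1)\int_\Sigma\psi^2.
\end{equation}
As $4(n-1)>n>\lambda$, we get $\psi=0$. So $\phi=\phi(s)$, and on $(0,\pi)$ it solves
\[
\frac d{ds}\big(\alpha^{-1}\rho^{n-1}\dot\phi\big)=-\lambda\alpha\rho^{n-1}\phi.
\]
For two such eigenfunctions $\phi$ and $\varphi$, the Wronskian $\alpha^{-1}\rho^{n-1}(\phi\dot\varphi-\varphi\dot\phi)$ is constant and tends to zero as $s\to0$, so they are proportional. Finally, a solution that is constant on an interval vanishes there, because $\lambda\neq0$, and then vanishes identically by uniqueness for the ODE.
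\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:explicit} and Theorem \ref{thm:closed}]
Set $k=n-ct/2$. For small $t>0$ we have $0<n-ct<k<n-Ct^2$, so the three lemmas give the proposition. The metric $\frac kng_t$ then has the properties stated in Theorem \ref{thm:closed}.
\end{proof}

\section{Deformations of the hemisphere}
\label{sec:main}

\subsection{Correcting the second fundamental form}
\label{sec:mainpf}

So far $A=0$. Since the Ricci bound is strict, we have room to change the normal derivative of the metric along $\Sigma$, and we can do so without changing $\wh g$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $t$ and $k$ as in Proposition \ref{prop:explicit}. On $S^{n+1}_+$ put
\[
\wt g=g_t-2\epsilon\,y\,w\,T,\qquad\text{where}\quad T=(n-1)\,ds^2-\rho(s)^2\,\ol g_{S^{n-1}}.
\]
The tensor $ywT$ is smooth, is supported in $\Omega$, and vanishes along $\Sigma$. Hence for small $\epsilon>0$, $\wt g$ is a smooth metric with $\Ric_{\wt g}>k\wt g$. It induces the same metric $\wh g$ on $\Sigma$, so $\lambda_1$ and $\phi_1$ are unchanged.

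Outside $\Omega$ the boundary is still totally geodesic. On $\Sigma\cap\Omega$, since the coefficients of $g_t$ are even in $y$, formula (\ref{eq:A}) gives
\[
A=\frac{\epsilon w}{N}\,T,\qquad N=|\pr_y|>0.
\]
There $\alpha=1$, so (\ref{eq:induced}) shows that $\tr_{\wh g}T=(n-1)-(n-1)=0$. Thus $\Sigma$ is minimal. Moreover $\wh\nabla\phi_1=\dot\phi_1\pr_s$ on $\Sigma\cap\Omega$, and $\dot\phi_1$ does not vanish identically on any interval, so
\[
\int_\Sigma A(\wh\nabla\phi_1,\wh\nabla\phi_1)=(n-1)\,\epsilon\int_{\Sigma\cap\Omega}\frac wN\,\dot\phi_1^2>0.
\]
Scaling the metric preserves minimality, the simplicity of $\lambda_1$ and the sign of this integral. The metric $g=\frac kn\wt g$ has $\Ric_g>ng$ and $\lambda_1(\Sigma)<n$, which completes the proof.
\end{proof}

\subsection{Examples near the round metric}

Zhu's examples are small deformations of the round metric. This is not part of the statement of Theorem \ref{thm:main}, but it can be recovered by adding one parameter.

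\begin{proposition}
The metrics in Theorems \ref{thm:main} and \ref{thm:closed} may be chosen arbitrarily close to the round metric in $C^\infty$.
\end{proposition}

\begin{proof}
For $\sigma\in[0,1]$ let $b=1-\sigma/2$ and $\alpha_\sigma=1-\sigma(1-\alpha)$. Define $g_{t,\sigma}$ by replacing $\frac14,\alpha,w$ in (\ref{eq:metric}) with $b^2,\alpha_\sigma,\sigma w$. We have $b\leq\alpha_\sigma\leq1$, with $\alpha_\sigma=b$ near the poles. So for fixed $t$ this is a smooth path of smooth metrics, starting at $g_{t,0}=\ol g_{S^{n+1}}$. We check the three lemmas for $0<\sigma\leq1$, with the constants and the smallness of $t$ independent of $\sigma$.

In Lemma \ref{lem:ricci}, formula (\ref{eq:warp}) now gives $\Krad\geq1$ and $\Ktan\geq b^{-2}\geq1+\sigma$. Near $\Omega$ the metric depends smoothly on the two parameters $b\in[\frac12,1]$ and $\sigma t$, so (\ref{eq:E1}) and (\ref{eq:E2}) become
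\[
|E(\pr_s,X)|\leq C\sigma t|X|,\qquad E(X,X)\geq(\sigma-C\sigma t)|X|^2,\qquad E(\pr_s,\pr_s)\geq-C\sigma^2t^2.
\]
For small $t$, completing the square gives $\Ric\geq n-C\sigma t^2$.

In Lemma \ref{lem:eig}, since $|\alpha_\sigma-1|\leq\sigma$, the numerator becomes $-(n-1)\sigma t\int_0^\pi qw\,ds+O(\sigma t^2)$. Hence $\lambda_1\leq n-c\sigma t$.

In Lemma \ref{lem:simple}, only (\ref{eq:poincare}) needs a replacement. Write $\ol g$ for the round metric of $\Sigma$, and $\nabla_\theta$ for the gradient on the unit sphere $S^{n-1}$. Since $\alpha_\sigma\leq1$ and $\alpha_\sigma b^{-2}\geq b^{-1}\geq1+\sigma/2$, we have
\[
\alpha_\sigma|\wh\nabla\psi|^2\geq|d\psi|_{\ol g}^2+\tfrac\sigma2|\nabla_\theta\psi|^2,\qquad
dV_{\wh g}=b^{n-1}\alpha_\sigma e^{-(n-1)\sigma tw}\,dV_{\ol g}.
\]
The function $\psi$ has mean zero in $\theta$, so the Poincar\'e inequalities on the round $S^n$ and $S^{n-1}$ give
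\[
\int_\Sigma|\wh\nabla\psi|^2\,dV_{\wh g}\geq e^{-C\sigma t}\left(n+\tfrac\sigma2\right)\int_\Sigma\psi^2\,dV_{\wh g}.
\]
For small $t$ the constant on the right exceeds $n$, so again $\psi=0$.

Thus Proposition \ref{prop:explicit} holds for $g_{t,\sigma}$ with $k=n-c\sigma t/2$, and Section \ref{sec:mainpf} applies with $\rho=be^{-\sigma tw(s,0)}\sin s$. It remains to fix $t$, and to take first $\sigma$ and then $\epsilon$ small.
\end{proof}

\end{document}
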